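\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theo}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[proposition]{Definition}
\newtheorem{rmk}[proposition]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fil}{\mathbb{F}}
\newcommand{\dom}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{$L^p$- and $L^\infty$-estimates for linear backward SPDEs\\
from one weighted energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the $L^p$- and $L^\infty$-estimates of
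Hern\'andez-Santamar\'ia, Le Balc'h and Peralta for weak solutions of linear
backward parabolic SPDEs with bounded coefficients. We write the usual $L^2$
energy inequality with a weight that solves the forward heat equation, and take
the supremum over the initial values of the weight. This bounds the squared
$L^p$-norm of the solution by an explicit martingale, for all
$p\in[2,+\infty]$ at once. The argument needs It\^o's formula only in finite
dimension and for functions of degree at most two in the state. It uses no
approximation of $|r|^p$, no Burkholder--Davis--Gundy inequality and no limit
$p\to\infty$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Notation and main results}

Backward stochastic partial differential equations (BSPDEs) are the adjoint
equations in the control theory of stochastic parabolic systems (see e.g.\
\cite{HP91,Zho92,TZ09}). Their basic theory is set in $L^2$, but nonlinear
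problems often require higher integrability or boundedness of the solution.

Fix $T>0$ and a bounded open set $\dom\subset\R^d$, $d\geq1$, of class $C^2$.
Let $W$ be a real Brownian motion on a complete probability space
$(\Omega,\F,\mathbb P)$, with augmented natural filtration
$\fil=\{\F_t\}_{t\geq0}$. We study the equation
\begin{equation}\label{eq:main}
\begin{cases}
\mathrm{d}y=-(\Delta y+\alpha y+\beta Y+F)\dd t+Y\dd W(t)
   &\text{in }(0,T)\times\dom,\\
y=0&\text{on }(0,T)\times\partial\dom,\\
y(T)=y_T&\text{in }\dom.
\end{cases}
\end{equation}

We write $\|\cdot\|_p$ for the norm of $L^p(\dom)$, allowing the value
$+\infty$, and $(\cdot,\cdot)$ for the inner product of $L^2(\dom)$. In the
name of a function space, the subscript $\fil$ stands for progressive
measurability and the subscript $\F_T$ for $\F_T$-measurability. We abbreviate
$L^p_\fil(\Omega;L^p(0,T;X))$ to $L^p_\fil(0,T;X)$. The spaces
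$L^\infty_{\F_T}(\Omega;L^\infty(\dom))$ and $L^\infty_\fil(0,T;L^\infty(\dom))$
consist of jointly measurable, essentially bounded fields, and
$\|\cdot\|_{L^\infty}$ is the essential supremum in all variables. We set
$\E_t:=\E(\,\cdot\mid\F_t)$ and always take the continuous version of a
martingale $t\mapsto\E_t\xi$.

The only assumption on the coefficients is
\begin{equation}\label{H}\tag{\textbf{H}}
\alpha,\beta\in L^\infty_\fil(0,T;L^\infty(\dom)).
\end{equation}
It is in force throughout, and we set
\[
\lambda:=1+2\|\alpha\|_{L^\infty}+2\|\beta\|_{L^\infty}^2 .
\]

\begin{defi}\label{def:weak}
Let $y_T\in L^2_{\F_T}(\Omega;L^2(\dom))$ and $F\in L^2_\fil(0,T;L^2(\dom))$.
A \emph{weak solution} of \eqref{eq:main} is a pair
\[
y\in L^2_\fil(\Omega;C([0,T];L^2(\dom)))\cap L^2_\fil(0,T;H^1_0(\dom)),
\qquad Y\in L^2_\fil(0,T;L^2(\dom)),
\]
such that, with $g:=\alpha y+\beta Y+F$, for all $t\in[0,T]$ and
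$\phi\in H_0^1(\dom)$,
\begin{equation}\label{eq:weak}
(y(t),\phi)=(y_T,\phi)+\int_t^T\big[(g,\phi)-(\nabla y,\nabla\phi)\big]\dd s
-\int_t^T(Y,\phi)\dd W(s)\quad\text{a.s.}
\end{equation}
\end{defi}

Well-posedness in $L^2$ is classical (see \cite{HP91,Zho92,DT12}). We use it
only once, to show that the paths of $y$ are continuous in $L^p(\dom)$.

\begin{theo}\label{thm:l2}
For all data $y_T$ and $F$ as in Definition~\ref{def:weak}, equation
\eqref{eq:main} has exactly one weak solution.
\end{theo}

Our purpose is to give a simpler proof of the next two theorems. They are the
main results of Hern\'andez-Santamar\'ia, Le Balc'h and Peralta
\cite[Theorems 1.3 and 1.4]{HSLBP24}, who apply them to the local
well-posedness and controllability of semilinear BSPDEs.

\begin{theo}\label{thm:lp}
Let $p\in[2,+\infty)$, $y_T\in L^p_{\F_T}(\Omega;L^p(\dom))$ and
$F\in L^p_\fil(0,T;L^p(\dom))$. The weak solution $(y,Y)$ of \eqref{eq:main}
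lies in
$L^p_\fil(\Omega;C([0,T];L^p(\dom)))\times L^p_\fil(\Omega;L^2(0,T;L^2(\dom)))$,
and
\begin{equation}\label{eq:lp}
\E\sup_{t\in[0,T]}\|y(t)\|_p^p
+\E\Big[\Big(\int_0^T\|Y\|_2^2\dd t\Big)^{p/2}\Big]
\leq Ce^{CT}\,\E\Big(\|y_T\|_p^p+\int_0^T\|F\|_p^p\dd t\Big),
\end{equation}
where $C$ depends only on $p$, $\lambda$ and the measure $|\dom|$.
\end{theo}

\begin{theo}\label{thm:linf}
Let $y_T\in L^\infty_{\F_T}(\Omega;L^\infty(\dom))$ and
$F\in L^\infty_\fil(0,T;L^\infty(\dom))$. The weak solution of \eqref{eq:main}
satisfies $y\in L^\infty_\fil(0,T;L^\infty(\dom))$ and, almost surely,
\begin{equation}\label{eq:linf}
\sup_{t\in[0,T]}\|y(t)\|_\infty
\leq e^{\lambda T/2}\big(\|y_T\|_{L^\infty}+\|F\|_{L^\infty}\big).
\end{equation}
\end{theo}

Estimates of this type go back to Hu, Ma and Yong \cite{HMY02}, who apply
It\^o's formula to powers of a strong solution in one space dimension. For weak
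solutions, the proof in \cite{HSLBP24} adapts \cite{DG15}. It applies It\^o's
formula to $\int_\dom\phi_n(y)\dd x$, where the $\phi_n$ approximate $|r|^p$,
and obtains bounds uniform in $n$ from the Gr\"onwall and
Burkholder--Davis--Gundy (BDG) inequalities. The limit $n\to\infty$ gives an
It\^o formula for the $L^p$-norm. A second BDG argument treats $Y$, and a
further estimate, uniform in $p$, gives Theorem~\ref{thm:linf} as $p\to\infty$.
Truncated powers and the BDG inequality are also used in the whole space in
\cite{DTZ13}.

Parts of these results can be reached in other ways. Uniform bounds for weak
solutions follow from De Giorgi iteration (Qiu and Tang \cite{QT12}) or from
comparison with an ordinary differential equation (Du and Chen
\cite[Section~2]{DC14}; see also \cite[Section~3.2]{LTY26} on the torus). Both
methods rest on an It\^o formula for non-quadratic functionals of a weak
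solution, which needs its own regularization argument \cite[Section~3]{QT12}.
L\"u and van Neerven \cite{LvN19} use stochastic integration in UMD Banach
spaces $X$ and $\gamma$-boundedness to construct mild solutions in
$C([0,T];L^p(\Omega;X))$, where the supremum in time is outside the expectation.

\subsection{The method}

We never differentiate a power of $y$ higher than the square. The exponent $p$
enters only through the duality
\[
\|y(t)\|_p^2=\sup\Big\{\int_\dom\varphi\,y(t)^2\dd x\ :\
\varphi\geq0,\ \|\varphi\|_q\leq1\Big\},\qquad \frac2p+\frac1q=1 .
\]
Each integral on the right is a weighted $L^2$ energy. If the weight starts from
$\varphi$ at time $t$ and follows the heat flow, its derivatives cancel in the
energy identity. Since the heat flow contracts $L^q$, the resulting bound does
not depend on $\varphi$. It reads $\|y(t)\|_p^2\leq\E_t\xi_p$, with $\xi_p$
given explicitly by the data. For $p=+\infty$ this is Theorem~\ref{thm:linf},
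and for $2<p<+\infty$ Doob's inequality gives the bound on $y$ in
Theorem~\ref{thm:lp}.

The ingredients have earlier sources. Exponentially weighted and conditional
estimates for $|y(t)|^2$ are standard for ordinary backward equations (see e.g.\
\cite{EPQ97,BC00}). Pairing the square of a solution with a heat flow is the
semigroup interpolation argument of Bakry and \'Emery (see \cite{BGL14}).
Weights that solve an adjoint equation give $L^2$ energy estimates for rough
PDEs in \cite{HNS20,FNS20}, and conditional energies with fixed spatial weights
give Schauder estimates for BSPDEs in \cite{LTY26}. The moments of $Y$ come from
the Garsia--Neveu lemma \cite{Gar73,DM82}. What we add is the observation that
these tools, together with the duality above, prove Theorems~\ref{thm:lp}
and~\ref{thm:linf} in full.

\begin{rmk}
The It\^o formula for the $L^p$-norm \cite[Proposition~2.1]{HSLBP24} is neither
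used nor reproved here. Also, \cite{QT12,DTZ13,DC14} treat more general
operators, and our comparison with them concerns equation \eqref{eq:main} only.
\end{rmk}

\subsection{Outline of the paper}

Section~\ref{sec:mart} proves the martingale bound, and Section~\ref{sec:proofs}
deduces the two theorems from it. Section~\ref{sec:reg} records two by-products.
Appendix~\ref{sec:aux} contains a proof of the Garsia--Neveu lemma.

\section{A martingale bound for the \texorpdfstring{$L^p$}{Lp}-norm}
\label{sec:mart}

In this section $(y,Y)$ is a weak solution of \eqref{eq:main}. For
$p\in[2,+\infty]$, we measure the data by the random variable
\[
\xi_p:=e^{\lambda T}\|y_T\|_p^2+\int_0^Te^{\lambda s}\|F(s)\|_p^2\dd s .
\]
Both theorems will follow from the next result.

\begin{proposition}[Martingale bound]\label{prop:mart}
Let $p\in[2,+\infty]$ and suppose that $\E\xi_p<+\infty$. Then, almost surely,
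\begin{equation}\label{eq:mart_y}
\|y(t)\|_p^2\leq\E_t\xi_p\qquad\text{for all }t\in[0,T].
\end{equation}
Moreover, for each $t\in[0,T]$,
\begin{equation}\label{eq:mart_Y}
\E_t\int_t^T\|Y\|_2^2\dd s\leq2\,\E_t\xi_2\quad\text{a.s.}
\end{equation}
\end{proposition}

\subsection{The weighted energy inequality}

Let $(e_k)_{k\geq1}\subset H_0^1(\dom)$ be an orthonormal basis of $L^2(\dom)$
with $-\Delta e_k=\mu_ke_k$ and $\mu_k>0$. Denote by $y_n,Y_n,g_n$ the
orthogonal projections of $y,Y,g$ onto
$V_n:=\operatorname{span}(e_1,\dots,e_n)$. Taking $\phi=e_1,\dots,e_n$ in
\eqref{eq:weak} shows that $y_n$ is an It\^o process in the finite-dimensional
space $V_n$, with
\begin{equation}\label{eq:proj}
\mathrm{d}y_n=-(\Delta y_n+g_n)\dd s+Y_n\dd W(s).
\end{equation}

\begin{lemma}\label{lem:energy}
Fix $t\in[0,T]$, and let $\rho\in C^\infty([t,+\infty)\times\R^d)$ be a
deterministic, nonnegative solution of
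$\partial_s\rho=\Delta\rho+\lambda\rho$. Then, almost surely,
\begin{equation}\label{eq:energy}
\int_\dom\rho(t)\,y(t)^2\dd x+\frac12\,\E_t\int_t^T\!\!\int_\dom\rho\,Y^2\dd x\dd s
\leq\E_t\Big(\int_\dom\rho(T)\,y_T^2\dd x
+\int_t^T\!\!\int_\dom\rho\,F^2\dd x\dd s\Big).
\end{equation}
\end{lemma}

\begin{proof}
The weight and its derivatives are bounded on $[t,T]\times\overline\dom$. For
$v\in V_n$ we have $v^2\in W_0^{1,1}(\dom)$ and $\rho v\in H_0^1(\dom)$, so
integration by parts gives
\[
\int_\dom\big(v^2\Delta\rho-2\rho v\Delta v\big)\dd x
=\int_\dom\big(-2v\nabla v\cdot\nabla\rho+2\nabla(\rho v)\cdot\nabla v\big)\dd x
=2\int_\dom\rho|\nabla v|^2\dd x .
\]
Apply It\^o's formula to \eqref{eq:proj} and the quadratic form
$v\mapsto\int_\dom\rho(s)v^2\dd x$ on $V_n$. By the equation for $\rho$ and the
identity above,
\begin{equation}\label{eq:ito}
\mathrm{d}\int_\dom\rho\,y_n^2\dd x
=\int_\dom\rho\,\big(2|\nabla y_n|^2+\lambda y_n^2-2y_ng_n+Y_n^2\big)\dd x\dd s
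+2(\rho y_n,Y_n)\dd W(s).
\end{equation}
In the integrated form of \eqref{eq:ito}, every term other than the stochastic
integral is bounded on $[t,T]$ by an integrable random variable, by
Definition~\ref{def:weak}. The same is then true of the stochastic integral,
which is therefore a martingale. We integrate over $[t,T]$, apply $\E_t$ and
drop the gradient term:
\[
\int_\dom\rho(t)\,y_n(t)^2\dd x
+\E_t\int_t^T\!\!\int_\dom\rho\,\big(\lambda y_n^2-2y_ng_n+Y_n^2\big)\dd x\dd s
\leq\E_t\int_\dom\rho(T)\,y_n(T)^2\dd x .
\]
As $n\to\infty$, we have $y_n(t)\to y(t)$ and $y_n(T)\to y_T$ in
$L^2(\Omega\times\dom)$, and $(y_n,Y_n,g_n)\to(y,Y,g)$ in
$L^2(\Omega\times(0,T)\times\dom)$. Each term thus converges in $L^1(\Omega)$,
and the inequality holds without the index $n$. Finally, the bounds
$2\beta yY\leq2\beta^2y^2+\frac12Y^2$ and $2yF\leq y^2+F^2$ give
\[
\lambda y^2-2yg+Y^2\geq\tfrac12Y^2-F^2,
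\]
and \eqref{eq:energy} follows.
\end{proof}

\subsection{Proof of the martingale bound}

\begin{proof}[Proof of Proposition~\ref{prop:mart}]
The weight $\rho(s,x)=e^{\lambda(s-t)}$ in Lemma~\ref{lem:energy} gives
\eqref{eq:mart_Y}. It also gives \eqref{eq:mart_y} for $p=2$, since both sides
are then continuous in $t$.

Let $p\in(2,+\infty]$ and let $q\in[1,+\infty)$ be the conjugate exponent of
$p/2$. Choose a countable dense subset $D$ of
$\{\varphi\in L^q(\dom):\varphi\geq0,\ \|\varphi\|_q\leq1\}$ made of functions
in $C_c^\infty(\dom)$. By the converse of H\"older's inequality and Fatou's
lemma,
\begin{equation}\label{eq:dual}
\|v\|_p^2=\|v^2\|_{p/2}=\sup_{\varphi\in D}\int_\dom\varphi\,v^2\dd x
\qquad\text{for all }v\in L^2(\dom),
\end{equation}
whether or not $\|v\|_p$ is finite.

Fix $\varphi\in D$ and $t\in[0,T]$. Extend $\varphi$ by zero and set
\[
\rho(s):=e^{\lambda(s-t)}P_{s-t}\varphi,\qquad s\geq t,
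\]
where $P_\tau$ is the heat semigroup of $\R^d$. This weight is admissible in
Lemma~\ref{lem:energy}, and $\rho(t)=\varphi$. Since $P_\tau$ is convolution
with a probability measure, $\|\rho(s)\|_q\leq e^{\lambda s}$. H\"older's
inequality in the right-hand side of \eqref{eq:energy} now yields
\[
\int_\dom\varphi\,y(t)^2\dd x\leq\E_t\xi_p\quad\text{a.s.}
\]
Both sides are continuous in $t$ and $D$ is countable. Hence, outside a single
null set, this holds for all $t\in[0,T]$ and all $\varphi\in D$. By
\eqref{eq:dual}, the supremum over $\varphi$ gives \eqref{eq:mart_y}.
\end{proof}

Formula \eqref{eq:dual} also shows that $\sup_t\|y(t)\|_p$ is a random variable.

\section{\texorpdfstring{$L^\infty$- and $L^p$-estimates}{L-infinity and Lp estimates}}
\label{sec:proofs}

We now derive the two theorems, starting with bounded data.

\begin{proof}[Proof of Theorem~\ref{thm:linf}]
Since $\lambda\geq1$, we have $\int_0^Te^{\lambda s}\dd s\leq e^{\lambda T}$.
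Therefore $\xi_\infty\leq e^{\lambda T}(\|y_T\|_{L^\infty}+\|F\|_{L^\infty})^2$
almost surely, and \eqref{eq:linf} follows from \eqref{eq:mart_y} with
$p=+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
By H\"older's inequality, $\xi_2\leq|\dom|^{1-2/p}\xi_p$ and
\[
\E\big(\xi_p^{p/2}\big)\leq\big(2e^{\lambda T}\big)^{p/2}\,
\E\Big(\|y_T\|_p^p+T^{p/2-1}\int_0^T\|F\|_p^p\dd t\Big).
\]
To prove \eqref{eq:lp}, it is thus enough to bound its left-hand side by
$Ce^{CT}\,\E(\xi_p^{p/2}+\xi_2^{p/2})$.

\smallskip
-\textit{The estimate for $p>2$.} By \eqref{eq:mart_y} and Doob's maximal
inequality in $L^{p/2}(\Omega)$,
\begin{equation}\label{eq:doob}
\E\sup_{t\in[0,T]}\|y(t)\|_p^p
\leq\E\sup_{t\in[0,T]}(\E_t\xi_p)^{p/2}
\leq\Big(\frac p{p-2}\Big)^{p/2}\E\big(\xi_p^{p/2}\big).
\end{equation}
By \eqref{eq:mart_Y} and Lemma~\ref{lem:garsia}, with $a_t=\|Y(t)\|_2^2$,
$\xi=2\xi_2$ and $r=p/2$,
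\begin{equation}\label{eq:Y}
\E\Big[\Big(\int_0^T\|Y\|_2^2\dd t\Big)^{p/2}\Big]
\leq p^{p/2}\,\E\big(\xi_2^{p/2}\big).
\end{equation}

\smallskip
-\textit{The estimate for $p=2$.} This case is classical, and we include it to
track the dependence on $T$. Here \eqref{eq:Y} follows from \eqref{eq:mart_Y}
at $t=0$. Variation of constants in \eqref{eq:proj} gives
\[
y_n(t)=\E_t\Big(e^{(T-t)\Delta}y_n(T)+\int_t^Te^{(s-t)\Delta}g_n(s)\dd s\Big),
\]
where $e^{\tau\Delta}$ is the contraction $e_k\mapsto e^{-\mu_k\tau}e_k$ of
$V_n$. Taking norms and letting $n\to\infty$, we get $\|y(t)\|_2\leq\E_t\eta$
with $\eta:=\|y_T\|_2+\int_0^T\|g\|_2\dd s$. By continuity, this holds almost
surely for all $t$. Since $g^2\leq\lambda^2(y^2+Y^2+F^2)$,
Proposition~\ref{prop:mart} gives
$\E\int_0^T\|g\|_2^2\dd s\leq\lambda^2(T+3)\,\E\xi_2$. Doob's inequality in
$L^2(\Omega)$ then yields
\[
\E\sup_{t\in[0,T]}\|y(t)\|_2^2\leq4\,\E(\eta^2)
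\leq8\big(1+\lambda^2T(T+3)\big)\,\E\xi_2 .
\]

\smallskip
-\textit{Continuity in $L^p(\dom)$.} For $N\in\mathbb N$, let $(y^N,Y^N)$ be the
weak solution with data $y_T\mathbf 1_{\{|y_T|\leq N\}}$ and
$F\mathbf 1_{\{|F|\leq N\}}$, given by Theorem~\ref{thm:l2}. Almost every path
of $y^N$ is continuous in $L^2(\dom)$ and, by Theorem~\ref{thm:linf}, bounded in
$L^\infty(\dom)$. It is therefore continuous in $L^p(\dom)$, because
$\|v\|_p^p\leq\|v\|_\infty^{p-2}\|v\|_2^2$. Estimate \eqref{eq:lp} for the weak
solution $(y-y^N,Y-Y^N)$ and dominated convergence give
\[
\E\sup_{t\in[0,T]}\|y(t)-y^N(t)\|_p^p\longrightarrow0\qquad\text{as }N\to\infty.
\]
Along a subsequence, $y^N(t)\to y(t)$ in $L^p(\dom)$ uniformly in $t$, almost
surely. Hence $y$ belongs to $L^p_\fil(\Omega;C([0,T];L^p(\dom)))$.
\end{proof}

\section{On the regularity of the source term and of \texorpdfstring{$Y$}{Y}}
\label{sec:reg}

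The explicit bounds \eqref{eq:doob} and \eqref{eq:Y} give slightly more than was
stated.

\begin{rmk}
The proof of Theorem~\ref{thm:lp} uses the data only through
$\E(\xi_p^{p/2})$. The theorem therefore holds under the weaker assumption
$F\in L^p_\fil(\Omega;L^2(0,T;L^p(\dom)))$, with
$(\int_0^T\|F\|_p^2\dd t)^{p/2}$ in place of $\int_0^T\|F\|_p^p\dd t$ in
\eqref{eq:lp}.
\end{rmk}

\begin{rmk}
Suppose that the data are bounded, and set $m:=\|\xi_2\|_{L^\infty}$ and
$I:=\int_0^T\|Y\|_2^2\dd t$. An example in \cite[Section~6]{HSLBP24} shows that,
already for ordinary backward equations, the analogue of $I$ need not be
bounded. However, \eqref{eq:Y} with $p=2k$ gives
$\E(I^k)\leq(2mk)^k\leq(2em)^k\,k!$ for all integers $k\geq1$. Hence
$\E e^{cI}<+\infty$ whenever $2emc<1$. This is the usual John--Nirenberg
consequence of a uniform conditional energy bound; such bounds for BSPDEs appear
in \cite{QT12}.
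\end{rmk}

\appendix

\section{An auxiliary result}\label{sec:aux}

The following lemma is classical (see \cite{Gar73} and
\cite[Chapter~VI]{DM82}). We give the standard proof in the case that we need.

\begin{lemma}[Garsia--Neveu]\label{lem:garsia}
Let $r\in(1,+\infty)$ and let $\xi\in L^r(\Omega)$ be nonnegative. Let $a\geq0$
be progressively measurable and set $A_t:=\int_0^ta_s\dd s$. If
$\E_t\int_t^Ta_s\dd s\leq\E_t\xi$ a.s.\ for each $t\in[0,T]$, then
$\|A_T\|_{L^r(\Omega)}\leq r\|\xi\|_{L^r(\Omega)}$.
\end{lemma}

\begin{proof}
Replacing $a_t$ by $a_t\mathbf 1_{\{A_t<N\}}$ preserves the hypothesis and turns
$A$ into $\min(A,N)$. By monotone convergence, we may therefore assume that $A$
is bounded. Set $b_t:=r(r-1)A_t^{r-2}a_t$ where $A_t>0$, and $b_t:=0$ elsewhere.
The change of variable $u=A_t$ gives
\[
\int_0^Tb_t\dd t=rA_T^{r-1},\qquad\int_0^T(A_T-A_t)\,b_t\dd t=A_T^r .
\]
Since $b_t$ is nonnegative and $\F_t$-measurable, Tonelli's theorem, the
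hypothesis and H\"older's inequality yield
\[
\E(A_T^r)=\int_0^T\E\big[(A_T-A_t)b_t\big]\dd t
\leq\int_0^T\E(\xi b_t)\dd t=r\,\E\big(\xi A_T^{r-1}\big)
\leq r\|\xi\|_{L^r(\Omega)}\|A_T\|_{L^r(\Omega)}^{r-1}.
\]
The claim follows because $\|A_T\|_{L^r(\Omega)}$ is finite.
\end{proof}

\end{document}
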